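# The joints theorem in one pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct two-paragraph proof that $n$ lines in $\mathbb R^d$ have $O(n^{d/(d-1)})$ joints. Take a polynomial of degree $O(n^{1/(d-1)})$ that vanishes on all the lines, and differentiate it down to a nonzero constant. On each line, mark the zeros of the first polynomial in this list that is not identically zero there. Then every joint is marked. The proof needs no pruning, induction on the configuration, minimal-degree polynomial or multiplicities. In a separate section, a refinement of the marking gives the sharp constant of Yu and Zhao without their variational argument.

## 1. Introduction

Let $L$ be a set of $n$ lines in $\mathbb R^d$, where $d\ge2$ is fixed. A *joint* of $L$ is a point incident to at least $d$ lines of $L$, not all in a common hyperplane. Equivalently, the directions of the lines of $L$ through the point span $\mathbb R^d$.

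**Theorem 1.** *The maximum number of joints of $n$ lines in $\mathbb R^d$ is $\Theta(n^{d/(d-1)})$.*

**Previous work.** The problem was posed by Chazelle et al. [4]. Guth and Katz [8] solved it for $d=3$ using Dvir's polynomial method [5], and Elekes, Kaplan and Sharir [6] simplified their proof. Theorem 1 for all $d$ is due to Kaplan, Sharir and Shustin [9] and, independently, Quilodrán [10]. Yu and Zhao [13] found the sharp leading constant. Chao and Yu [3] proved the exact statement that $\binom{x}{d-1}$ lines have at most $\binom xd$ joints.

The simplest proofs of Theorem 1 that we know are of two kinds.

- **Deletion proofs** [9, 10]. The shortest is Quilodrán's, with a simplification by Nazarov; see also [7, §2.5]. It shows by contradiction that every configuration has a line with few joints. It then deletes that line and repeats the argument.
- **Zhang's proof** [14, §2]. It avoids deletion by studying the lowest homogeneous term of a polynomial at each joint, in coordinates adapted to the lines through that joint.

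**What is new.** The contribution is a simpler proof; the bounds are known. Section 2 proves Theorem 1 with neither the deletion loop nor the local Taylor analysis. The new observation is that one arbitrary chain of partial derivatives, starting from a polynomial that vanishes on the lines, serves all the lines at once. Section 3 compares this with the earlier proofs. Section 4, which is not needed for Theorem 1, gives a short new proof of the sharp constant.

## 2. Proof of Theorem 1

**Upper bound.** Let $k=\lceil (dn)^{1/(d-1)}\rceil$. A polynomial of degree less than $k$ in each of $d$ variables has $k^d$ coefficients. Its total degree is at most $d(k-1)$, so vanishing on a line imposes fewer than $dk$ homogeneous linear conditions. Since $dkn\le k^d$, some such polynomial $p_0\ne0$ vanishes on all $n$ lines. Take nonzero first partial derivatives, one after another, until a constant is reached:
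$$p_0,\ p_1,\ \dots,\ p_r=\text{a nonzero constant}.$$
*On each line of $L$, mark the zeros of the first polynomial in this list that is not identically zero on that line.* Each line receives fewer than $dk$ marks.

Now let $a$ be a joint. Let $p_j$ be the first polynomial in the list that fails to vanish identically on some line $\ell\in L$ through $a$. Then $j\ge1$, and $p_{j-1}$ vanishes on every line of $L$ through $a$. So $\nabla p_{j-1}(a)$ is orthogonal to directions that span $\mathbb R^d$, and is therefore zero. One of its coordinates is $p_j(a)$, so $p_j(a)=0$ and $a$ is marked on $\ell$. Hence there are fewer than $dkn=O(n^{d/(d-1)})$ joints.

**Lower bound** (the usual grid). For $n\ge d$, let $t=\lfloor (n/d)^{1/(d-1)}\rfloor$. The $dt^{d-1}\le n$ axis-parallel lines through $\{1,\dots,t\}^d$ have $t^d=\Omega(n^{d/(d-1)})$ joints. Adding lines to reach exactly $n$ destroys no joint. ∎

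## 3. Comparison with earlier proofs

The proof uses three elementary facts:

1. A homogeneous linear system with more unknowns than equations has a nonzero solution.
2. A nonzero polynomial in one variable has at most as many roots as its degree.
3. A polynomial that vanishes on the lines through a joint has zero gradient there.

All three appear in [8, 9, 10]. Interpolation on lines goes back to [8], and repeated differentiation appears in [9, 10]. The saving is in the argument built around these facts.

**The deletion proofs.** These use Fact 2 to force a polynomial to vanish on every line, which requires every line to contain many joints. They therefore have two layers.

The inner layer assumes that all lines contain many joints and reaches a contradiction, by descent on the degree or by choosing a polynomial of minimal degree. The outer layer reduces to that case. In [9] it is an iterative pruning with a threshold. In [7, 10] it deletes one line at a time and applies the inner layer, with a fresh polynomial, to each remaining configuration.

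Section 2 uses Fact 2 only to count marks, so it does not matter how many joints a line contains. The outer layer disappears, together with the threshold and the contradiction. There is one interpolation, the configuration never changes, and no additional tool is introduced.

**Zhang's proof.** The idea of charging each joint to a root of a one-variable polynomial attached to a line is Zhang's [14]. He starts with a polynomial $Q$ that vanishes on the joints. A joint is *special* on a line if the lowest homogeneous term of $Q$ there depends on the coordinate along the line. He proves three things:

- this notion is independent of the adapted coordinates;
- every joint is special on some line;
- each line has at most $\deg Q$ special joints.

Carbery and Iliopoulou [1, §2] recast this by choosing, separately for each line, a derivative of minimal order that does not vanish identically on it. Both versions compare the order of vanishing at a joint with the order of vanishing along a line.

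Section 2 defines neither order and changes no coordinates. Because all lines use the same list, the lines through a joint can be compared directly with one another. The first of them on which the list stops vanishing marks the joint, by a single application of Fact 3.

Zhang's argument works over every field. Ours, as written, uses characteristic zero, where every nonconstant polynomial has a nonzero partial derivative.

## 4. Supplement: the sharp constant

Let $J$ be the set of joints of $L$ and let $m=|J|$. We may assume $m\ge1$.

**Theorem 2** (Yu and Zhao [13]).
$$m\le \frac{((d-1)!)^{1/(d-1)}}{d}\,n^{d/(d-1)}.$$

The constant is best possible, since $x$ generic hyperplanes meet in $\binom{x}{d-1}$ lines with $\binom xd$ joints.

Yu and Zhao prescribe orders of vanishing that must be compatible along each line. They find suitable orders by a compactness and perturbation argument on each connected component of the configuration. We instead impose conditions at each joint independently: the polynomial must vanish on a small cluster of generic points near the joint. We then count marks with multiplicity.

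Call $d$ lines *independent* if their directions are linearly independent. The next statement is of the same type as the factorisation theorems in [2, 11]. Step 3 of its proof is a two-variable form of Zhang's multiplicity estimate [14, §3].

**Proposition 3.** *Assign a positive integer $N_a$ to each $a\in J$, and put $D=\lfloor(d!\sum_a N_a)^{1/d}\rfloor$. Then there are integers $b(a,\ell)\ge0$, one for each joint $a$ and line $\ell\in L$ through it, such that*

1. *$\prod_{i=1}^d\bigl(b(a,\ell_i)+1\bigr)>N_a$ for all independent $\ell_1,\dots,\ell_d\in L$ through $a$;*
2. *$\sum_{a\in J\cap\ell}b(a,\ell)\le D$ for every $\ell\in L$.*

*Proof.* Fix a direction vector $v_\ell$ for each line. For a polynomial $g$ on $\mathbb R^d$, let $\deg_\ell g$ be the degree in $\tau$ of $g(y+\tau v_\ell)\in\mathbb R[y,\tau]$.

*Step 1: the clusters.* Fix $a\in J$. Consider independent lines $\ell_1,\dots,\ell_d\in L$ through $a$, and integers $b_i\ge0$ with $e:=\prod_i(b_i+1)\le N_a$. The polynomials with $\deg_{\ell_i}g\le b_i$ for all $i$ form a space of dimension $e$, as one sees by taking the $v_{\ell_i}$ as coordinate vectors. If $h_1,\dots,h_e$ is a basis of this space, then $\det(h_i(y_j))_{i,j\le e}$ is a nonzero polynomial in the points $y_1,\dots,y_e\in\mathbb R^d$.

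There are finitely many such spaces. So we can choose $Y_a=\{y_1,\dots,y_{N_a}\}$ to make all these determinants nonzero. No nonzero member of any of the spaces then vanishes on $Y_a$. In other words, for all independent $\ell_1,\dots,\ell_d\in L$ through $a$,
$$g\ne0\ \text{ and }\ g|_{Y_a}=0\quad\Longrightarrow\quad\prod_{i=1}^d(\deg_{\ell_i}g+1)>N_a.\tag{$*$}$$

*Step 2: interpolation.* Let $\varepsilon$ be an indeterminate. We have
$$\binom{D+d}{d}\ge\frac{(D+1)^d}{d!}>\sum_aN_a .$$
Solving a linear system over the field $\mathbb R(\varepsilon)$ and clearing denominators, we obtain a nonzero $f\in\mathbb R[x,\varepsilon]$, of total degree at most $D$ in $x$, such that
$$f(a+\varepsilon y,\varepsilon)=0\ \text{ in }\mathbb R[\varepsilon]\qquad\text{for all }a\in J,\ y\in Y_a.$$
As a polynomial in $(y,\varepsilon)$, the expression $f(a+\varepsilon y,\varepsilon)$ is nonzero, because the substitution is invertible for $\varepsilon\ne0$. Write
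$$f(a+\varepsilon y,\varepsilon)=\varepsilon^{r_a}g_a(y)+\text{higher powers of }\varepsilon,\qquad g_a\ne0 .$$
Then $g_a$ vanishes on $Y_a$. Define $b(a,\ell)=\deg_\ell g_a$. Assertion 1 follows from $(*)$.

*Step 3: marking.* Fix a line $\ell=\{z+tv:t\in\mathbb R\}$ of $L$ that contains a joint, where $v=v_\ell$. Write each of its joints as $a=z+t_av$. Choose $u\in\mathbb R^d$ so that $g_a(u+\tau v)$ has degree exactly $b(a,\ell)$ in $\tau$ for each $a\in J\cap\ell$. This only requires $u$ to avoid the zeros of finitely many nonzero polynomials.

Put $F(t,\varepsilon)=f(z+tv+\varepsilon u,\varepsilon)$. For $a\in J\cap\ell$,
$$F(t_a+\varepsilon\tau,\varepsilon)=\varepsilon^{r_a}g_a(u+\tau v)+\text{higher powers of }\varepsilon.\tag{$**$}$$
In particular $F\ne0$. Let $\varepsilon^hq(t)$ be its first nonzero term in powers of $\varepsilon$. Then $\deg q\le D$, so it suffices to show that $(t-t_a)^{b}$ divides $q$, where $b=b(a,\ell)$.

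Expand $F=\sum c_{ij}(t-t_a)^i\varepsilon^j$. The left side of $(**)$ is then $\sum c_{ij}\tau^i\varepsilon^{i+j}$. Therefore
$$c_{b,\,r_a-b}\ne0,\qquad\text{and}\qquad c_{ij}=0\ \text{ whenever } i+j<r_a .$$
The first fact gives $h\le r_a-b$. The second then gives $c_{ih}=0$ for all $i<b$, as required. ∎

*Proof of Theorem 2.* Take $N_a=s^d$ for every $a$, where $s$ is a positive integer. By assertion 1 and the AM–GM inequality, $\sum_{\ell\ni a}b(a,\ell)\ge d(s-1)$ at each joint. Summing over the joints and using assertion 2 gives
$$md(s-1)\le nD\le ns\,(d!\,m)^{1/d}.$$
Divide by $s$ and let $s\to\infty$. We get $m^{d-1}\le d!\,n^d/d^d$, which is the claim. ∎

**Joints with multiplicity.** Let $M(a)$ be the number of sets of $d$ independent lines of $L$ through $a$. Proposition 3 also gives
$$\sum_{a\in J}M(a)^{1/(d-1)}\le n^{d/(d-1)}.$$
Up to the constant, this was conjectured by Carbery and proved by Zhang [14]; see also [12].

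To derive it, put $w_a=M(a)^{1/(d-1)}$, $W=\sum_a w_a$ and $N_a=\lfloor s^dw_a\rfloor$. Expanding the power and using assertion 1 gives
$$\Bigl(\sum_{\ell\ni a}(b(a,\ell)+1)\Bigr)^d\ge d!\,M(a)\,s^dw_a=d!\,(sw_a)^d .$$
Take $d$-th roots, sum over $a$ and use assertion 2:
$$(d!)^{1/d}sW\le nD+nm\le ns\,(d!\,W)^{1/d}+nm.$$
Dividing by $s$ and letting $s\to\infty$ yields $W\le nW^{1/d}$, as required.
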